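\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\op}[1]{\mbox{\normalfont\scshape #1}}
\newcommand{\comp}[1]{\overline{#1}}

\begin{document}
\title{Fully Dynamic Consecutive Ones in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic data structure that maintains a consecutive ones ordering of a 0-1 matrix with $n$ rows while entries, rows, and columns are changed. Updates that would destroy the property are detected and refused. The amortized time is $O(\log^2 n)$ per entry named in the update, and $\Omega(\log n)$ is necessary. For insertions and deletions of columns, the same bound holds even if the matrix is allowed to lose and regain the property. The PQ-trees of Booth and Lueker ({\em JCSS}, 1976) support only the insertion of columns. To our knowledge, no fully dynamic structure with update time sublinear in $n$ was known.
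\end{abstract}

\section{Introduction}

{\em Consecutive Ones} is the basic problem of arranging objects on a line so that prescribed groups stay together. We are given a 0-1 matrix with a set $U$ of $n$ rows, also called {\em elements}, and we identify each column with the set of rows in which it has a 1. An order of $U$ is {\em valid} if every column is an interval, and the matrix is {\em feasible} if it has a valid order. In the dynamic problem the matrix starts with no columns and we must maintain a valid order under the following operations.

\begin{description}[noitemsep]
\item[$\op{Insert}(S)$ : ] Add the column $S\subseteq U$.
\item[$\op{Delete}(S)$ : ] Remove the column $S$, given a pointer to it.
\item[$\op{Toggle}(x,S)$ : ] Complement the entry in row $x$ and column $S$.
\item[$\op{SetRow}(x)$ : ] Rewrite row $x$, given the lists of its old and new 1s.
\item[$\op{Rank}(x),\ \op{Select}(i)$ : ] Return the position of $x$, or the $i$th element, in the current order.
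\end{description}

As is customary in dynamic recognition problems~\cite{HSS01}, an update that would make the matrix infeasible is reported and refused. We later drop this convention for column updates.

Fulkerson and Gross~\cite{FG65} gave a polynomial time feasibility test in 1965. Fifty years ago Booth and Lueker~\cite{BL76} obtained linear time by inventing the {\em PQ-tree}, which represents all valid orders at once and absorbs the columns one at a time. Hsu and McConnell~\cite{HM03} gave a simpler algorithm based on an unrooted variant, the {\em PC-tree}. Neither tree supports the deletion of a column. In fact, no fast fully dynamic structure can store these trees explicitly. The columns $\{1,2\},\{1,2,3\},\ldots,\{1,\ldots,n-1\}$ have a PQ-tree with $n-1$ internal nodes, and adding the one column $\{1,n\}$ collapses it to a single internal node.

One can do somewhat better than starting from scratch. Booth~\cite{Booth75} showed how to intersect two PQ-trees in $O(n)$ time, so sparsification~\cite{EGIN97} yields update time $O(n\log c)$ for a matrix with $c$ columns. Among related graph classes, Hell, Shamir, and Sharan~\cite{HSS01} maintain proper interval graphs in $O(\log n)$ time per edge update. A connected proper interval graph has essentially one valid order, so the example above does not arise there. For interval graphs Crespelle~\cite{Crespelle19} obtained $O(n)$ time per update.

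The closest work to ours in technique is the dynamic planarity test of Holm and Rotenberg~\cite{HR20}. They store one embedding rather than a description of all embeddings, and change it by flips only when an insertion requires it. They show that $O(\log n)$ amortized flips suffice, which leads to $O(\log^3 n)$ amortized update time.

\subsection{New Results}

\begin{theorem}\label{thm:main}
There is a deterministic data structure, initialized in $O(n)$ time and occupying $O(n+c)$ words, with the following amortized bounds. \op{Toggle} takes $O(\log^2 n)$ time and \op{Delete} takes $O(\log n)$ time. \op{Insert} and \op{SetRow} take $O((d+1)\log^2 n)$ time, where $d$ is the number of 1s listed in the update. \op{Rank} and \op{Select} take $O(\log n)$ time in the worst case.
\end{theorem}

\begin{theorem}\label{thm:general}
Under arbitrary insertions and deletions of columns, one can deterministically maintain whether the matrix is feasible, and a valid order whenever it is. Inserting $S$ takes $O((|S|+1)\log^2 n)$ amortized time, and a deletion takes $O(\log^2 n)$ amortized time.
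\end{theorem}

The cost of \op{Toggle} does not depend on the number of 1s in its row or column. Already for columns with two 1s, updates require $\Omega(\log n)$ time; see Appendix~\ref{sect:lower}. In the language of graphs, Theorem~\ref{thm:main} recognizes convex bipartite graphs under edge updates, and under changes to the neighborhood of a vertex on either side. We do not obtain worst case update bounds, nor polylogarithmic entry updates on infeasible matrices.

We adopt Holm and Rotenberg's policy of keeping a single solution and flipping lazily. Our columns may cross one another arbitrarily, so there are no faces to guide the flips. We find them with a greedy rule that never consults a PQ-tree. Their number is bounded by a potential function that looks only at the lengths of columns with a common end. Adding or removing a column changes this potential by $O(1)$, no matter what it does to the PQ-tree.

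\paragraph{Organization.}
Section~\ref{sect:highlevel} describes the representation and its primitive operations. Section~\ref{sect:gather} gives the main procedure, which makes a set consecutive, and analyzes it. Section~\ref{sect:updates} proves Theorem~\ref{thm:main} and Section~\ref{sect:general} proves Theorem~\ref{thm:general}. The primitives are implemented in Appendix~\ref{sect:list}.

\section{The High Level Algorithm}\label{sect:highlevel}

We add a sentinel element that belongs to no column and place the $N=n+1$ elements on a circle. Circular orders that differ by rotation or reflection are considered equal. Cutting the circle at the sentinel recovers a linear order.

A {\em gap} is the place between two adjacent elements. An {\em arc} is a nonempty proper set of consecutive elements. It is bounded by two gaps, its {\em ends}, and the gaps between its own elements are {\em inside} it. We write $\comp{X}$ for the complement of $X$ among all $N$ elements.

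\begin{invariant}\label{inv:valid}
Every nonempty stored column is an arc of the current circular order.
\end{invariant}

We picture such a column as a {\em chord} joining its two ends. Equal columns share one chord, and empty columns have none.

Two sets $X,Y$ {\em cross} if $X\cap Y$, $X\setminus Y$, $Y\setminus X$, and $\comp{X\cup Y}$ are all nonempty. For arcs this means that one end of $Y$ is inside $X$ and the other is inside $\comp{X}$. A set is {\em free} if it crosses no stored column. Note that freeness does not depend on the order. To {\em flip} an arc is to reverse it in place.

\begin{lemma}\label{lem:flip}
Let $X$ and $Y$ be arcs. Then $Y$ is an arc after $X$ is flipped if and only if $X$ and $Y$ do not cross. In particular, flipping $X$ preserves Invariant~\ref{inv:valid} if and only if $X$ is free.
\end{lemma}

\begin{proof}
If they do not cross then $Y$ or $\comp{Y}$ is contained in $X$ or $\comp{X}$, and is either reflected or left alone. If they cross, the circle reads $X\setminus Y,\ X\cap Y,\ Y\setminus X,\ \comp{X\cup Y}$. The flip exchanges the first two parts, which separates the two parts of $Y$.
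\end{proof}

The order is only ever changed by flipping free arcs. To delete a column we remove its chord and keep the order. To insert a column $S$ we flip free arcs until $S$ is an arc or we have a proof that it cannot become one.

\subsection{A List with Chords}

The {\em depth} of a gap is the number of stored columns that it is inside. Besides \op{Rank} and \op{Select} we use the following primitives.

\begin{description}[noitemsep]
\item[$\op{Add}(S),\ \op{Remove}(S)$ : ] Store a column that is currently an arc, given its ends, or discard a column.
\item[$\op{Locate}(S)$ : ] Return the ends of a stored column.
\item[$\op{Flip}(X)$ : ] Flip a free arc.
\item[$\op{Extend}(g,h)$ : ] Return the longest free arc that starts at gap $g$, runs in a given direction, and does not go past gap $h$.
\item[$\op{Zero}(g)$ : ] Return the first gap of depth zero at or beyond $g$, in a given direction.
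\end{description}

\begin{lemma}\label{lem:list}
Each of these operations can be performed in $O(\log n)$ worst case time, using $O(n+c)$ space.
\end{lemma}

The proof, in Appendix~\ref{sect:list}, uses augmented search trees.

\section{Making a Set Consecutive}\label{sect:gather}

Throughout this section $S$ is the set to be inserted. We call $S$ {\em compatible} if it is an arc in some order that is valid for the stored columns. We give the elements of $S$ one color and all others a second color. A {\em change} is a gap between elements of different colors, and a {\em run} is a maximal arc of one color. A set is {\em mixed} if it contains both colors. The number of changes is even, and we are done when it is at most two. We therefore assume that there are at least four.

\subsection{Free Arcs and PC-Trees}

PC-trees are used only in the proof of correctness. We rely on the following theorem.

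\begin{theorem}[Hsu and McConnell~\cite{HM03}]\label{thm:pc}
Suppose that a family of sets has a circular order in which all of them are arcs. Then there is an unrooted tree whose leaves are the elements, with the following properties. Every internal node has degree at least three and is either a P-node or a C-node. Each C-node carries a cyclic order of its edges. The circular orders in which all the sets are arcs are exactly the leaf orders of the plane embeddings that give each C-node its cyclic order or the reverse.
\end{theorem}

Fix this tree for the stored columns. A {\em branch} is the set of leaves on one side of an edge. The branches {\em at} a node $\nu$ are the leaf sets of the components left by deleting $\nu$. Every branch is an arc in every valid order. The next lemma is a standard consequence, whose proof we include for completeness.

\begin{lemma}\label{lem:free}
An arc is free if and only if it is a branch or a union of branches at a P-node.
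\end{lemma}

\begin{proof}
Flipping an arc of either kind gives the leaf order of another permitted embedding, so the arc is free by Lemma~\ref{lem:flip}.

Conversely, let $X$ be a free arc that is not a branch. Flipping $X$ gives a valid order, so $X$ crosses no branch. Hence exactly one side of each tree edge is contained in $X$ or in $\comp{X}$. Direct the edge away from that side, and let $\nu$ be a sink. Both $X$ and $\comp{X}$ are unions of at least two branches at $\nu$. Flipping $X$ therefore produces a cyclic order at $\nu$ that is neither the old one nor its reverse, so $\nu$ is a P-node.
\end{proof}

Let $X$ be a free arc such that $X$ and $\comp{X}$ are both mixed. If $X$ is a branch, its {\em hub} is the endpoint of the corresponding edge on the side of $\comp{X}$. Otherwise its hub is the P-node of Lemma~\ref{lem:free}. In both cases $\comp{X}$ consists of $p\ge 2$ branches at the hub, which we call $Y_1,\ldots,Y_p$ in their current order. If the hub is a C-node then $X$ is a single branch.

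The following conditions are part of the {\em terminal path} criterion of~\cite{HM03}.

\begin{lemma}\label{lem:conditions}
Suppose that $S$ is compatible.
\begin{enumerate}[label=(\alph*),noitemsep]
\item At most two branches at any node are mixed.
\item Suppose that the hub of $X$ is a C-node. If no $Y_j$ is mixed, there is exactly one change inside $\comp{X}$. If $Y_j$ is mixed, then $Y_1,\ldots,Y_{j-1}$ have one color and $Y_{j+1},\ldots,Y_p$ have the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a valid order with just two changes. Every mixed branch has a change inside it, which gives (a). In (b), one change is inside $X$ and the other is inside $\comp{X}$. The claim follows because the sequence $Y_1,\ldots,Y_p$ is the same, up to reversal, in all valid orders.
\end{proof}

\subsection{Runs and Sweeps}

A {\em sweep} tries to carry a run $A$ to one of the two nearest runs of the same color. When discussing it we call the color of $A$ black and the other color white. The {\em window} $W$ of $A$ is the union of $A$ and its two neighboring white runs. Since there are at least four runs, $W$ is an arc, and the elements just outside it are black.

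A sweep is specified by $A$ and one of its ends, which we call the {\em active} end. Let $X_0=A$. For $i=1,2,\ldots$ we do the following.

\begin{enumerate}[noitemsep]
\item Use \op{Extend} to find the longest free arc $X_i\subseteq W$ that properly contains $X_{i-1}$ and shares its active end. If there is none, stop: the sweep is {\em stuck}.
\item Flip $X_i$. This carries $A$ to the other end of $X_i$, which becomes the active end.
\item If that is an end of $W$, stop: the sweep {\em succeeds}.
\end{enumerate}

The arcs $X_i$ thus grow alternately in the two directions. A successful sweep reduces the number of changes by two, and a stuck sweep leaves it the same.

\begin{lemma}\label{lem:stuck}
Suppose that $S$ is compatible and that a sweep is stuck after $j\ge 1$ flips. Then the hub of $X_j$ is a P-node, two of its branches outside $X_j$ are mixed, and none of its branches within $X_j$ is mixed. Moreover, $j\le 2$.
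\end{lemma}

\begin{proof}
Put $X=X_j$. Both $X$ and $\comp{X}$ are mixed, and the first and last elements of $\comp{X}$ are white. We cannot obtain a larger free arc by adding white elements at just one end of $X$. At one end this is because $X_j$ was chosen longest, and at the other it is because the sweep is stuck.

Suppose that the hub is a C-node. Since $\comp{X}$ begins and ends with white, Lemma~\ref{lem:conditions}(b) implies that $Y_1$ or $Y_p$ is mixed and all the other branches in $\comp{X}$ are white. The complement of that mixed branch is free and extends $X$ by white elements at one end, a contradiction.

So the hub is a P-node. The arcs $X\cup Y_1$ and $X\cup Y_p$ are free, so neither $Y_1$ nor $Y_p$ is entirely white. Both are therefore mixed. By Lemma~\ref{lem:conditions}(a), no other branch at the hub is mixed.

Before the sweep, $X$ had the form $L\,A\,R$, where $L$ and $R$ are white and $R$ lies in the first direction of growth. Each of $L,A,R$ is a union of branches at the hub, so $A\cup R$ is free. Since $X_1\subseteq X$, we get $X_1=A\cup R$. If there is a second flip then $X_2=X$. Thus $j\le 2$.
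\end{proof}

\begin{lemma}\label{lem:progress}
If $S$ is compatible and there are at least four changes, then some sweep succeeds.
\end{lemma}

\begin{proof}
The complement of a single element is a mixed branch, so there is an inclusion-minimal mixed branch $Z$. Let $\mu$ be the top node of the subtree whose leaves are $Z$. No branch properly contained in $Z$ is mixed, so every node of this subtree has at most one mixed branch. Consequently:
\begin{equation}\label{eq:Z}
\text{if a node has two mixed branches, then $Z$ is contained in one branch at that node.}
\end{equation}

We first find a free arc that meets $Z$ and has exactly one change inside it. If $\mu$ is a P-node, take two adjacent branches at $\mu$ that lie in $Z$ and have different colors. If $\mu$ is a C-node, the number of changes inside $Z$ is the same in every valid order, so it is one or two. If it were two, compatibility would force all of $\comp{Z}$ to have the color of the extreme elements of $Z$, and the current order would have only two changes. So in this case we can take $Z$ itself.

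Among all such arcs let $X$ be inclusion-maximal. We claim that an end of $X$ is a change. If not, there are at least three changes inside $\comp{X}$. Consider the hub of $X$.

If the hub is a P-node, then $Y_1$ and $Y_p$ are mixed, as otherwise we could add one of them to $X$. By~\eqref{eq:Z}, a single branch at the hub contains $Z$. This branch meets $X$, so it is a third mixed branch, contradicting Lemma~\ref{lem:conditions}(a).

If the hub is a C-node, then some $Y_j$ is mixed by Lemma~\ref{lem:conditions}(b). The branches on each side of $Y_j$ have a single color, which matches the adjacent element of $X$. Hence $\comp{Y_j}$ is a free arc with exactly one change inside it, contradicting maximality. This proves the claim.

The part of $X$ between that end and the change inside $X$ is an entire run $A$. The sweep of $A$ with that end active makes at least one flip, and $X_1\supseteq X$. Suppose that it is stuck with final arc $X'$. By Lemma~\ref{lem:stuck} and~\eqref{eq:Z}, some branch at the hub of $X'$ contains $Z$. This branch is mixed, and it lies within $X'$ because it meets $X'$. That contradicts Lemma~\ref{lem:stuck}.
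\end{proof}

\subsection{Choosing the Sweeps}

Lemma~\ref{lem:progress} does not tell us which sweep to try. To avoid repeating useless attempts we mark each run {\em awake} or {\em asleep}. The runs are kept in a circular linked list, each with pointers to its extreme elements, and the awake runs are kept in a separate list. A flip in a sweep changes $O(1)$ of these records.

\begin{invariant}\label{inv:asleep}
Neither sweep of a sleeping run would succeed.
\end{invariant}

The procedure $\op{Gather}(S)$ starts with all runs awake. While there are at least four changes, it picks an awake run $A$, with window $W$, and tries its two sweeps in turn.

\begin{itemize}[noitemsep]
\item If a sweep succeeds, wake the runs that meet $W$ and their neighbors, and pick again.
\item If a sweep is stuck after three or more flips, keep those flips, wake the runs that meet $W$ and their neighbors, and report that $S$ is incompatible.
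\item If a sweep is stuck after at most two flips, undo it. If this happens to both sweeps, put $A$ to sleep.
\end{itemize}

If at least four changes remain and no run is awake, \op{Gather} also reports that $S$ is incompatible.

\begin{lemma}\label{lem:gather}
\op{Gather} either makes $S$ consecutive or correctly reports that it is incompatible. If there are $f$ changes initially, it performs $O(f)$ sweeps and ends with at most $f$ changes.
\end{lemma}

\begin{proof}
The course of a sweep depends only on the sequence of elements in its window and on which arcs of the window are free. Whenever flips are kept, we wake every run whose window may have changed. So Invariant~\ref{inv:asleep} is maintained. The two kinds of report are then justified by Lemmas~\ref{lem:stuck} and~\ref{lem:progress}. There are at most $f/2$ successes, each of which wakes $O(1)$ runs. Every other iteration except the last puts a run to sleep.
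\end{proof}

\subsection{Running Time Analysis}

A single sweep may make $\Theta(n)$ flips. We show that the amortized number is $O(\log n)$. The argument divides flips into heavy and light, in the manner of Sleator and Tarjan~\cite{ST83}, but it does not use a tree.

Fix a gap and a direction. The {\em length} of a chord at this gap is the number of elements passed on the way to its other end. Sort the chords at the gap by length. Three consecutive chords in this list, with lengths $\ell_1<\ell_2<\ell_3$, form a {\em tight triple} if
\[
\ell_3-\ell_1<\min\{\ell_1,\ N-\ell_3\}.
\]
The definition does not depend on the chosen direction. Define
\[
\Phi=\sum_{\text{gaps } g}\big(\text{number of chords at $g$}-\text{number of tight triples at $g$}\big).
\]
Initially $\Phi=0$, and always $\Phi\ge 0$.

\begin{lemma}\label{lem:local}
Each \op{Add}, \op{Remove}, and \op{Flip} changes $\Phi$ by $O(1)$.
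\end{lemma}

\begin{proof}
Adding or removing a chord affects $O(1)$ triples at each of its two ends.

Now flip a free arc $X$ with ends $g$ and $z$. At every other gap, the list of lengths is preserved up to a change of direction. At $g$ and $z$, measure lengths in the direction that enters $X$. Call a chord there {\em inner} if its length is less than $|X|$ and {\em outer} if its length is greater. The chord $gz$, if present, is neither. The flip exchanges the inner chords of $g$ with those of $z$, preserving their lengths. So the only triples that are created or destroyed are those containing both an inner and an outer chord. We call these triples {\em straddling}. There are at most two at each gap.
\end{proof}

\begin{lemma}\label{lem:amortized}
A sweep that makes $j$ flips decreases $\Phi$ by at least $j/2-O(\log n)$.
\end{lemma}

\begin{proof}
Let $x_i=|X_i|$ and $H_i=X_i\setminus X_{i-1}$. Just before flip $i$, let $g_i$ be the active end of $X_i$ and $z_i$ its other end. At this moment the circle reads
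\[
\cdots\ \ H_{i+1}\ \ \underset{g_i}{\big|}\ \ X_{i-1}\ \ H_i\ \ \underset{z_i}{\big|}\ \ H_{i+2}\ \ \cdots
\]
Lengths at $g_i$ and $z_i$ are measured into $X_i$.

Call flip $i<j$ {\em anchored} if at this moment $z_i$ has a chord whose length lies in $(x_i,x_{i+1}]$. After the flip, that chord is at the active end. It is not outer in any later flip, so it stays at the active end, with the same length, for the rest of the sweep.

\medskip
\noindent{\em For $1\le i\le j-2$, flip $i$ or flip $i+1$ is anchored.}
The arc $B=X_i\cup H_{i+2}$ lies in the window and starts at $g_i$. Since $X_i$ was chosen longest, $B$ is not free. Let a chord have one end $u$ inside $B$ and the other end $v$ inside $\comp{B}$. Because $X_{i+2}$ is free, $v$ is either inside $H_{i+1}$ or equal to its far end $z_{i+1}$. Because $X_i$ is free, $u$ is not inside $X_i$. If $u=z_i$ then flip $i$ is anchored. Otherwise $u$ is inside $H_{i+2}$. In that case the freeness of $X_{i+1}$ forces $v=z_{i+1}$. Flip $i$ does not move this chord, so flip $i+1$ is anchored.

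\medskip
For $5\le i<j$ put
\[
w_i=x_{i+1}-x_{i-4}\qquad\text{and}\qquad s_i=\min\{x_i,\ N-x_i\}.
\]
Call flip $i$ {\em heavy} if $3w_i\le s_i$. All other flips, including the first four and the last, are {\em light}.

\medskip
\noindent{\em There are $O(\log n)$ light flips.}
If $3w_i>s_i$ then either $x_{i+1}>\frac43x_{i-4}$ or $N-x_{i-4}>\frac43(N-x_{i+1})$. The $x_i$ increase and lie between $1$ and $N-1$. So each inequality holds $O(\log n)$ times in each residue class of $i$ modulo 5.

\medskip
\noindent{\em A heavy flip destroys no tight straddling triple.}
Since $X_{i-1}$ is free, no chord from $z_i$ ends inside it. Every inner chord at $z_i$ therefore has length at most $|H_i|\le w_i$. A straddling triple at $z_i$ has $\ell_1\le w_i$ and $\ell_3>x_i\ge 3w_i$, so it is not tight.

Since $X_{i+1}$ is free and $g_i$ is inside it, every outer chord at $g_i$ has length at least $N-|H_{i+1}|\ge N-w_i$. A straddling triple at $g_i$ has $N-\ell_3\le w_i$ and $\ell_1<x_i\le N-3w_i$, so it is not tight either.

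\medskip
\noindent{\em An anchored heavy flip creates a tight straddling triple.}
At least two of the flips $i-4,\ldots,i-1$ are anchored. Hence, after flip $i$, the gap $z_i$ has two chords with distinct lengths in $(x_{i-4},x_i]$. It also has one with length in $(x_i,x_{i+1}]$. The shortest outer chord at $z_i$ and its two predecessors thus form a straddling triple with all lengths in $(x_{i-4},x_{i+1}]$. For this triple,
\[
\ell_3-\ell_1<w_i\le s_i-w_i\le\min\{\ell_1,\ N-\ell_3\}.
\]

\medskip
We conclude that no heavy flip increases $\Phi$, and that at least $j/2-O(\log n)$ flips are both heavy and anchored, each decreasing $\Phi$ by at least one. By Lemma~\ref{lem:local}, the light flips add $O(\log n)$ in total.
\end{proof}

A sweep with $j$ flips takes $O((j+1)\log n)$ time by Lemma~\ref{lem:list}. We use a sufficiently large multiple of $\Phi\log n$ as the potential. Then every primitive has amortized cost $O(\log n)$, and every sweep, successful or not, has amortized cost $O(\log^2 n)$. Together with Lemma~\ref{lem:gather} this gives the following bound.

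\begin{lemma}\label{lem:insert}
A column given as a union of $k\ge 1$ intervals of the current order can be inserted, or correctly refused, in $O(k\log^2 n)$ amortized time.
\end{lemma}

\section{Updating Columns, Entries, and Rows}\label{sect:updates}

\paragraph{Performing \op{Insert} and \op{Delete}.}
To insert $S$ we compute and sort the ranks of its elements, and apply Lemma~\ref{lem:insert}. To delete $S$ we call \op{Remove}.

\paragraph{Performing $\op{Toggle}(x,S)$.}
We locate and remove $S$. The new column $S\triangle\{x\}$ consists of at most two intervals, and we try to insert it. If it is refused, it still consists of at most two intervals, which we know from the list of runs. The old column then consists of at most three intervals. It is compatible, so we insert it again. The amortized time is $O(\log^2 n)$.

\medskip
We perform \op{SetRow} by first clearing the row and then filling in its new 1s. If filling is refused we fill in the old 1s, which must succeed. It is now convenient to view the order as linear. An interval whose ends both have depth zero is free. Hence an element that lies in no stored column can be moved to any gap of depth zero with at most two flips, without changing the relative order of the others.

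\paragraph{Clearing a Row.}
We locate and remove the $d$ columns containing $x$, move $x$ to the end of the order, and add the columns back without $x$. The amortized time is $O((d+1)\log n)$.

\paragraph{Filling a Row.}
Now $x$ lies in no column and is to be added to $d$ of them. Any of these that are empty become $\{x\}$ and impose no constraint. Call the rest {\em positive}, and call the columns that do not receive $x$ {\em negative}. We may assume that there is a positive column.

A gap {\em touches} an interval if it is inside it or is one of its ends. In a valid order of $U\setminus\{x\}$, a {\em slot} is a gap that touches every positive column and is inside no negative column. The new matrix is feasible if and only if some valid order has a slot.

We look for such an order by inserting temporary columns, each of which must be an interval in every order that has a slot. If one is refused, we refuse the update. To find gaps that are inside no negative column, we briefly remove the positive and temporary columns and call \op{Zero}. After locating the positive columns we distinguish two cases.

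\smallskip
{\em Case 1: two positive columns $S,S'$ are disjoint.}
Two disjoint positive columns must meet at the slot, so their union must be an interval. We insert $S\cup S'$, and then consider each other positive column $C$. If $C$ is disjoint from both $S$ and $S'$ we refuse, since three disjoint intervals cannot touch one gap. If it is disjoint from exactly one, we insert its union with that one.

Afterward the gap between $S$ and $S'$ touches every positive column, and it is the only candidate for a slot. It is inside a negative column exactly when that column meets both $S$ and $S'$. This condition does not depend on the order. So either we have found a slot or no valid order has one.

\smallskip
{\em Case 2: the positive columns intersect pairwise.}
Their intersection $I$ is then nonempty and is an interval in every valid order. A gap touches all of them if and only if it touches $I$. If such a gap is currently inside no negative column, it is a slot.

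Otherwise let $Z\supseteq I$ be the maximal interval such that every gap inside $Z$ is inside a negative column. The negative columns that meet $Z$ are contained in $Z$, cover it, and have a connected intersection graph. Consequently, in every valid order, $Z$ is an interval, every gap inside $Z$ is inside a negative column, and neither end of $Z$ is. A valid order thus has a slot if and only if $I$ lies at an end of $Z$, that is, if and only if $Z\setminus I$ is an interval. We insert $Z\setminus I$.

\smallskip
In either case we finally remove the temporary columns. If we have a slot, we locate and remove the positive columns, move $x$ to the slot, and add them back with $x$. There are $O(d)$ temporary columns, each a union of at most two intervals, and $O(d+1)$ other primitive operations. The amortized time is $O((d+1)\log^2 n)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Removing the Feasibility Assumption}\label{sect:general}

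We now prove Theorem~\ref{thm:general}. As in dynamic planarity testing~\cite{EGIS96,HR20}, we set aside the constraints that cannot yet be satisfied. The additional difficulty is that a waiting column may be large, so we cannot afford to test it again after each deletion. Instead we suspend and resume \op{Gather}.

Every column is either stored in the list structure or waiting in a queue. Only the head of the queue is ever worked on.

\begin{invariant}\label{inv:queue}
If the queue is nonempty then its head is incompatible with the stored columns. The runs of the head are available and satisfy Invariant~\ref{inv:asleep}.
\end{invariant}

Thus the matrix is feasible exactly when the queue is empty. A new column is appended to the queue. Whenever a column becomes the head, we compute its runs and start \op{Gather}. If this makes the column consecutive, we store it and go on to the next one. Otherwise we suspend \op{Gather}. A waiting column is deleted by unlinking it from the queue.

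Suppose that a stored column $C$ is deleted while \op{Gather} is suspended. Any arc that becomes free crosses $C$, so an end of $C$ is inside it. The only sweeps that can behave differently are therefore those whose windows have an end of $C$ inside them. They belong to $O(1)$ runs. We find these runs in $O(\log n)$ time, by keeping the extreme elements of all runs marked in the search tree of Appendix~\ref{sect:list}. We wake them, which restores Invariant~\ref{inv:asleep}, and resume \op{Gather}. By the proof of Lemma~\ref{lem:gather}, Invariant~\ref{inv:queue} holds again when the process stops.

A column $S$ becomes the head at most once, and has at most $2|S|$ changes at that time. While it is the head no flips are made for any other column, so this number never increases. Each success, suspension, and resumption wakes $O(1)$ runs. Hence the number of sweeps made for $S$ is $O(|S|)$, plus $O(1)$ for each deletion during its time as the head. Lemmas~\ref{lem:local} and~\ref{lem:amortized} do not assume that $S$ is compatible, so each sweep still costs $O(\log^2 n)$ amortized time. Theorem~\ref{thm:general} follows.

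\appendix

\section{Implementing the List}\label{sect:list}

We prove Lemma~\ref{lem:list}. The sentinel stays at position 0 and the other elements occupy positions $1,\ldots,n$. To flip an arc containing the sentinel we flip its complement, which gives the same circular order up to reflection. Every nonempty column is an interval $[a,b]$ of positions.

The elements are the leaves of a balanced search tree with subtree sizes, parent pointers, and lazy reversal bits. This standard representation (see, e.g., \cite{KV05}) supports \op{Rank}, \op{Select}, and the reversal of an interval in $O(\log n)$ time. With one more bit per node it also finds the nearest marked element.

\paragraph{Ports.}
Each element has a left port and a right port, which are exchanged when the element is reversed. A chord $[a,b]$ is stored in the left port of $a$ and in the right port of $b$, together with its multiplicity. Each port is a balanced search tree keyed by the size $b-a+1$, so it has at most $n$ keys. Its root records the largest key and the total multiplicity, and points to its element. Each column points to its chord. This supports \op{Add}, \op{Remove}, and \op{Locate} in $O(\log n)$ time.

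To flip a free interval $[p,q]$, we split off the keys greater than $q-p+1$ from the left port of $p$ and from the right port of $q$. We reverse the interval, and join the two detached trees to the ports that now occupy their old places. Since $[p,q]$ is free, all keys left in those ports are at most $q-p+1$, so both joins are concatenations. Every other column either is reflected with the interval or keeps its ports.

\paragraph{Finding Free Intervals.}
An interval $[p,q]$ is free if and only if
\begin{enumerate}[label=(\roman*),noitemsep]
\item no column $[a,b]$ has $p<a\le q<b$, and
\item no column $[a,b]$ has $a<p\le b<q$.
\end{enumerate}
A node of the main tree that covers positions $[s,t]$ stores
\begin{align*}
\mathit{reach}&=\max\{b : [a,b]\text{ is a column and } s\le a\le t\},\\
\mathit{last}&=\max\{q\in[s,t] : \text{no column $[a,b]$ has } s\le a\le q<b\},
\end{align*}
where the maximum of the empty set is $-\infty$. It also stores the mirror images of these two values. All four are kept relative to the node's own range, so they depend only on the ports below the node. For a node with children $L$ and $R$, the value $\mathit{reach}$ is the larger of theirs. The value $\mathit{last}$ is $\mathit{last}_R$ if that is finite and at least $\mathit{reach}_L$, and is $\mathit{last}_L$ otherwise. So the values at a node can be recomputed in constant time.

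Fix $p$. Condition (ii) holds exactly for those $q$ up to and including the first position $b\ge p$ that ends a column starting before $p$. We find this position, if there is one, using the mirrored $\mathit{reach}$ values.

For condition (i), consider a node covering $[s,t]$ with $s>p$, and let $\rho$ be the largest right end of a column that starts in $[p+1,s-1]$. The node contains a position $q$ satisfying (i) if and only if its $\mathit{last}$ value is finite and at least $\rho$. We can scan the $O(\log n)$ nodes that cover a given range, maintaining $\rho$, and then descend into one of them with the same test. This finds the first or the last $q$ in the range for which $[p,q]$ is free, in $O(\log n)$ time. Searches with $q$ fixed are symmetric. An arc is free exactly when its complement is, so \op{Extend} reduces to at most two such searches.

\paragraph{Depths.}
The depth of the gap after position $q$ is the total multiplicity in the left ports of $1,\ldots,q$ minus the total in their right ports. Each node stores the sum of these contributions and their minimum prefix sum, in both orientations. A standard tree search then implements \op{Zero} in $O(\log n)$ time.

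\section{A Lower Bound}\label{sect:lower}

P\u{a}tra\c{s}cu and Demaine~\cite{PD06} proved that dynamic connectivity requires $\Omega(\log n)$ amortized time per operation in the cell probe model with $\Theta(\log n)$-bit cells, even when the graph is always a disjoint union of paths.

Represent each edge of such a graph by a column with two 1s. A matrix of this kind is feasible exactly when its graph is a disjoint union of paths. To test whether two distinct nonadjacent vertices $u,v$ are connected, try each of the at most four ways of keeping one edge at each of them and deleting the other. In each trial, attempt to insert the column $\{u,v\}$ and then restore the matrix. The insertion is refused exactly when $u$ and $v$ are the ends of the same path. So they are connected if and only if some trial is refused. Each connectivity operation uses $O(1)$ column updates, and the $\Omega(\log n)$ bound carries over.

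\section{Summary of Prior Work}

\begin{center}
\begin{tabular}{lll}
\multicolumn{3}{c}{\sc Consecutive Ones}\\[1mm]
{\sc Ref.} & {\sc Time} & {\sc Notes}\\\hline
\cite{BL76,HM03} & linear in total & Column insertions only.\\
\cite{Booth75,EGIN97} & $O(n\log c)$ per update & PQ-tree intersection with sparsification.\\
{\bf new} & $O(\log^2 n)$ per listed entry & Amortized; infeasible updates refused.\\
{\bf new} & $O(\log^2 n)$ per listed entry & Amortized; arbitrary column updates.\\
\cite{PD06} & $\Omega(\log n)$ per update & By the reduction in Appendix~\ref{sect:lower}.\\\hline
\\
\multicolumn{3}{c}{\sc Related Recognition Problems}\\[1mm]
{\sc Ref.} & {\sc Time per Edge Update} & {\sc Notes}\\\hline
\cite{HSS01} & $O(\log n)$ & Proper interval graphs.\\
\cite{Crespelle19} & $O(n)$ & Interval graphs.\\
\cite{HR20} & $O(\log^3 n)$ & Planar graphs; amortized.\\\hline
\end{tabular}
\end{center}

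\begin{thebibliography}{99}

\bibitem{Booth75}
K.~S. Booth.
{\em PQ-Tree Algorithms}.
PhD thesis, University of California, Berkeley, 1975.

\bibitem{BL76}
K.~S. Booth and G.~S. Lueker.
Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms.
{\em J. Comput. Syst. Sci.}, 13(3):335--379, 1976.

\bibitem{Crespelle19}
C.~Crespelle.
Fully dynamic representations of interval graphs.
{\em Theoret. Comput. Sci.}, 759:14--49, 2019.

\bibitem{EGIN97}
D.~Eppstein, Z.~Galil, G.~F. Italiano, and A.~Nissenzweig.
Sparsification---a technique for speeding up dynamic graph algorithms.
{\em J. ACM}, 44(5):669--696, 1997.

\bibitem{EGIS96}
D.~Eppstein, Z.~Galil, G.~F. Italiano, and T.~H. Spencer.
Separator based sparsification I: Planarity testing and minimum spanning trees.
{\em J. Comput. Syst. Sci.}, 52(1):3--27, 1996.

\bibitem{FG65}
D.~R. Fulkerson and O.~A. Gross.
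Incidence matrices and interval graphs.
{\em Pacific J. Math.}, 15(3):835--855, 1965.

\bibitem{HSS01}
P.~Hell, R.~Shamir, and R.~Sharan.
A fully dynamic algorithm for recognizing and representing proper interval graphs.
{\em SIAM J. Comput.}, 31(1):289--305, 2001.

\bibitem{HR20}
J.~Holm and E.~Rotenberg.
Fully-dynamic planarity testing in polylogarithmic time.
In {\em Proc. 52nd STOC}, pages 167--180, 2020.

\bibitem{HM03}
W.-L. Hsu and R.~M. McConnell.
PC trees and circular-ones arrangements.
{\em Theoret. Comput. Sci.}, 296(1):99--116, 2003.

\bibitem{KV05}
H.~Kaplan and E.~Verbin.
Sorting signed permutations by reversals, revisited.
{\em J. Comput. Syst. Sci.}, 70(3):321--341, 2005.

\bibitem{PD06}
M.~P\u{a}tra\c{s}cu and E.~D. Demaine.
Logarithmic lower bounds in the cell-probe model.
{\em SIAM J. Comput.}, 35(4):932--963, 2006.

\bibitem{ST83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
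{\em J. Comput. Syst. Sci.}, 26(3):362--391, 1983.

\end{thebibliography}

\end{document}
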